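\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\diomega}{\vec{\omega}}
\newcommand{\mc}{\mathcal}
\newcommand{\Ra}{\Rightarrow}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Substitution preserves polynomial $\dic$-boundedness of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The clique number $\diomega(D)$ of a digraph $D$ is the smallest clique number of a backedge graph of $D$. Aboulker, Aubian, Charbit and Lopes showed that the closure under substitution of a $\dic$-bounded class of tournaments is $\dic$-bounded. They asked whether polynomial bounds are preserved, and conjectured that their theorem extends to digraphs. We settle both problems. If $\dic\le\diomega^{\,c}$ on a class of tournaments, then $\dic\le\diomega^{\,3c+9}$ on its closure, and for large $c$ the exponent can be lowered to $(2+o(1))c$. The best earlier bound was quasi-polynomial. For digraphs the conjecture is false, already for the class of $2$-dicolourable oriented graphs. We also prove that digraphs of twin-width at most $d$ satisfy $\dic\le\diomega^{\,2d+2}$, which answers a question of Aubian and Coulomb.
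\end{abstract}

\tableofcontents

\section{Introduction}

All graphs and digraphs below are finite and have no loops or parallel arcs. An \emph{oriented graph} is a digraph without directed cycles of length $2$, and a \emph{tournament} is an oriented graph in which any two vertices are adjacent.

The \emph{dichromatic number} $\dic(D)$ of a digraph $D$, due to Neumann-Lara~\cite{NL82}, is the least number of acyclic sets that partition $V(D)$. For an ordering $\prec$ of $V(D)$, the \emph{backedge graph} $D^{\prec}$ is the undirected graph on $V(D)$ whose edges are the pairs $u\prec v$ with $vu\in A(D)$. The dichromatic number is the least chromatic number of a backedge graph. By analogy, Kim~\cite{K13} and Aboulker, Aubian, Charbit and Lopes~\cite{AACL} defined the \emph{clique number} of $D$ as
\[
\diomega(D)=\min\big\{\omega(D^{\prec}) : \ \prec \text{ is an ordering of } V(D)\big\}.
\]
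A class of digraphs is \emph{$\dic$-bounded by $f$} if its members satisfy $\dic(D)\le f(\diomega(D))$, and it is \emph{polynomially $\dic$-bounded} if $f$ can be chosen to be a polynomial. Digraphs of clique number $1$ are acyclic, so a polynomial bound can always be put in the form $f(w)=w^c$.
\smallskip

Our subject is the behaviour of these bounds under substitution. For undirected graphs, Chudnovsky, Penev, Scott and Trotignon~\cite{CPST13} proved that the closure under substitution of a class $\chi$-bounded by $w^c$ is $\chi$-bounded by $w^{3c+11}$. For tournaments, it is shown in~\cite{K13} and in~\cite[Theorem~3.9]{AACL} that the closure $\mc T^{subst}$ of a $\dic$-bounded class $\mc T$ is $\dic$-bounded. The latter paper turns a bound $f$ into the bound $(3wf(w))^w$. Its authors ask whether polynomial $\dic$-boundedness is preserved \cite[Question~3.10]{AACL}, and conjecture that $\dic$-boundedness is preserved for all classes of digraphs \cite[Conjecture~6.2]{AACL}. Both problems are restated by Aubian and Coulomb~\cite[Problem~7.4]{AC26}.

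The closest earlier work is by Aboulker, Crew, Duron, Fan, Jacob, Kimbrough, Koerts, Moore, Spirkl and Thomass\'e~\cite{POD}. By covering the arcs of a tournament with partial orders, they answer the first problem when $\mc T$ has bounded dichromatic number. When $\mc T$ is $\dic$-bounded by $w^c$, they obtain the quasi-polynomial bound $w^{2\lceil c\log_2 w\rceil+1}$. A bounded number of partial orders does not suffice in general, even for polynomially $\dic$-bounded classes~\cite{POD,CFKMS}.

What makes tournaments harder than graphs is that a module need not be an interval of an optimal ordering. Cliques found in different modules may be interleaved, or lie in the wrong order, and then they do not combine into a larger clique. Our approach is to cut each module into $N$ intervals, each carrying a fraction $1/N$ of its dichromatic number. When one is proving $\dic\le\diomega^{\,p}$ by induction, this costs only a factor $N^{1/p}$ in the clique size. In return we may choose which interval represents each module, and we show that a good choice exists.
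\medskip

Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:subst} we answer the first problem positively. We prove that if $\mc T$ is $\dic$-bounded by a supermultiplicative function $f$, then $\mc T^{subst}$ is $\dic$-bounded by $w^9f(w)^3$ (Theorem~\ref{thm:main}). In particular $w^c$ becomes $w^{3c+9}$. In Subsection~\ref{sec:exponent} we lower this exponent to $(2+o(1))c$ (Theorem~\ref{thm:exponent}). It cannot be lowered below $c$.

Section~\ref{sec:digraphs} deals with general digraphs. In Subsection~\ref{sec:counter} we answer the second problem negatively: the closure of the class of $2$-dicolourable oriented graphs contains digraphs of clique number $2$ and arbitrarily large dichromatic number (Theorem~\ref{thm:counter}). In Subsection~\ref{sec:tww} we prove that digraphs of twin-width at most $d$ are $\dic$-bounded by $w^{2d+2}$ (Theorem~\ref{thm:tww}). Section~\ref{sec:conclusion} lists what remains open.

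\section{Definitions and Notations}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base $2$. A \emph{$q$-dicolouring} of $D$ is a map $V(D)\to[q]$ whose colour classes are acyclic. For $X\subseteq V(D)$ we abbreviate $\dic(D[X])$ to $\dic(X)$. An \emph{$\diomega$-ordering} of $D$ is an ordering $\prec$ with $\omega(D^\prec)=\diomega(D)$. For two sets $X$ and $Y$, the notation $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$, and $X\Ra Y$ means that $xy$ is an arc for all $x\in X$ and $y\in Y$. A \emph{partial order} in $D$ is a set $P\subseteq A(D)$ such that $uv,vx\in P$ implies $ux\in P$. As there are no loops, $P$ is acyclic.

\emph{Classes} are closed under isomorphism and under taking induced subdigraphs. Bounding functions are non-decreasing maps from the positive integers to $[1,\infty)$. Such a function $f$ is \emph{supermultiplicative} if $f(a)f(b)\le f(ab)$ for all $a,b\ge1$. Examples are $w^c$, $w^{\log w}$ and $4^{w-1}$. This property is inherited by products, and passes from $f$ to $\lfloor f\rfloor$.

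To \emph{substitute} a digraph $D_2$ for a vertex $u$ of a digraph $D_1$ is to replace $u$ by a copy of $D_2$, each vertex of which has the same inneighbours and outneighbours in $D_1-u$ as $u$ had. The closure of a class $\mc C$ under this operation is denoted by $\mc C^{subst}$. It is again a class.

A \emph{module} of a tournament $T$ is a non-empty set $M\subseteq V(T)$ such that each vertex $v\notin M$ satisfies $\{v\}\Ra M$ or $M\Ra\{v\}$. For a family $\mc M$ of pairwise disjoint modules, the \emph{quotient} $T/\mc M$ is the tournament on $\mc M$ with an arc $MM'$ whenever $M\Ra M'$. Taking the product of a dicolouring of the quotient with dicolourings of the modules gives
\begin{equation}\label{eq:product}
\dic\Big(\bigcup_{M\in\mc M}M\Big)\le\dic(T/\mc M)\cdot\max_{M\in\mc M}\dic(M).
\end{equation}
If $\mc T$ is a class of tournaments, then by induction on the number of substitutions every $T\in\mc T^{subst}$ has a \emph{substitution tree}. This is a rooted tree whose nodes are modules of $T$, whose root is $V(T)$ and whose leaves are the singletons, such that the children of each internal node partition that node into at least two parts and have their quotient in $\mc T$.

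We use the following inequality of Nguyen, Scott and Seymour.

\begin{theorem}[\cite{NSS}, see also {\cite[Theorem~3.3]{AACL}}]\label{thm:nss}
Every tournament $T$ and every ordering $\prec$ of $V(T)$ satisfy $\chi(T^\prec)\le\omega(T^\prec)\,\dic(T)$.
\end{theorem}

\section{Substitution in classes of tournaments}\label{sec:subst}

\subsection{First properties of marked tournaments}\label{sec:marked}

The next definition describes a quotient in which each module has been cut into intervals.

\begin{definition}
Let $R$ be a tournament and let $(\Omega,\prec)$ be a totally ordered set. An \emph{$N$-marking} of $R$ assigns to each vertex $v$ a sequence $v^0\preceq v^1\preceq\dots\preceq v^N$ of elements of $\Omega$, its \emph{marks}, so that distinct vertices have no mark in common. The \emph{segments} of $v$ are the closed intervals
\[
v[i]=\{z\in\Omega: v^{i-1}\preceq z\preceq v^i\},\qquad i\in[N].
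\]
A \emph{staircase of length $s$} consists of distinct vertices $v_1,\dots,v_s$ and segments $I_1\prec\dots\prec I_s$, where $I_j$ is a segment of $v_j$, such that $v_jv_i\in A(R)$ for all $i<j$. We say that $R$ is \emph{$(N,k)$-marked} if it is equipped with an $N$-marking that has no staircase of length greater than $k$.
\end{definition}

Several marks of one vertex may coincide. Observe that $v[i]\prec u[j]$ if and only if $v^i\prec u^{j-1}$. If $R$ is $(N,k)$-marked, then so are its subtournaments, and discarding the last marks makes $R$ an $(N',k)$-marked tournament for any $1\le N'\le N$. The following is immediate from the definition.

\begin{property}\label{prop:disjoint}
Let $R$ be $(N,k)$-marked and let $X\subseteq V(R)$. Suppose that one segment is chosen for each vertex of $X$, and that the chosen segments are pairwise disjoint. If $X$ is ordered as these segments are, then the backedge graph of $R[X]$ has clique number at most $k$.
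\end{property}

Let $P$ be a partial order in a marked tournament. We denote by $h_P(v,i)$ the largest length of a staircase that ends with the vertex $v$ and the segment $v[i]$, and all of whose arcs belong to $P$.

\begin{property}\label{prop:level}
Let $P$ be a partial order in an $(N,k)$-marked tournament.
\begin{enumerate}
\item Every vertex $v$ satisfies $1\le h_P(v,1)\le\dots\le h_P(v,N)\le k$.
\item If $uv\in P$ and $v[i]\prec u[j]$, then $h_P(v,i)<h_P(u,j)$.
\end{enumerate}
\end{property}

\begin{proof}
The last segment of a staircase can be replaced by any later segment of the same vertex, which gives the first item. For the second, take a staircase that attains $h_P(v,i)$. By transitivity, $P$ contains an arc from $u$ to each of its vertices. So it can be extended by $u$ and $u[j]$.
\end{proof}

It is shown in~\cite{POD} that $\dic\le\diomega^{\,m}$ for digraphs whose arcs are covered by $m$ partial orders. Here is a marked version of this inequality.

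\begin{lemma}\label{lem:pod}
Let $R$ be an $(N,k)$-marked tournament whose arc set is the union of $m$ partial orders. If $N\ge m(k-1)+2$, then $\dic(R)\le k^m$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be the partial orders and let $v$ be a vertex. For each $a\in[m]$, at most $k-1$ indices $i\in[N-1]$ satisfy $h_{P_a}(v,i)\ne h_{P_a}(v,i+1)$. So there is an index $i_v\in[N-1]$ with $h_{P_a}(v,i_v)=h_{P_a}(v,i_v+1)$ for all $a$. Give $v$ the colour $(h_{P_a}(v,i_v))_{a\in[m]}\in[k]^m$, and order the vertices by the marks $v^{i_v}$.

Let $uv$ be an arc such that $v$ precedes $u$, say $uv\in P_a$. Then $v[i_v]\prec u[i_u+1]$, so $h_{P_a}(v,i_v)<h_{P_a}(u,i_u+1)=h_{P_a}(u,i_u)$. Hence $u$ and $v$ have different colours, and every colour class is acyclic.
\end{proof}

The next lemma replaces the assumption on partial orders by $\dic$-boundedness alone.

\begin{lemma}\label{lem:greedy}
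Let $\mc T$ be a class of tournaments $\dic$-bounded by $f$, and let $k$ and $r$ be positive integers with $r\ge\min\{k^2f(k),4^k\}$. Then every $(2r+1,k)$-marked tournament $R\in\mc T$ satisfies $\dic(R)\le rf(k)$.
\end{lemma}

\begin{proof}
We build disjoint sets $X_1,\dots,X_r$ in $r$ rounds. In round $j$, we examine the vertices $v$ outside $X_1\cup\dots\cup X_{j-1}$ in \emph{decreasing} order of the mark $v^{r+1-j}$. We put $v$ into $X_j$ if $v[2j]$ is disjoint from $u[2j]$ for every $u$ already in $X_j$. By Property~\ref{prop:disjoint} we have $\diomega(R[X_j])\le k$, so $\dic(X_j)\le f(k)$. It therefore suffices to show that these sets cover $V(R)$.

Suppose that a vertex $u_{r+1}$ is not covered. For $j=r,r-1,\dots,1$ in turn, the vertex $u_{j+1}$ was rejected in round $j$. So there is a vertex $u_j\in X_j$, examined before $u_{j+1}$ in that round, such that $u_j[2j]$ meets $u_{j+1}[2j]$. Distinct vertices have distinct marks, so these two facts give
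\[
u_{j+1}^{\,r+1-j}\prec u_j^{\,r+1-j}\qquad\text{and}\qquad u_j^{\,2j-1}\prec u_{j+1}^{\,2j}.
\]
In terms of segments, we have obtained
\[
u_{r+1}[1]\prec u_r[2]\prec\dots\prec u_1[r+1]
\qquad\text{and}\qquad
u_1[1]\prec u_2[3]\prec\dots\prec u_{r+1}[2r+1].
\]
The vertices $u_1,\dots,u_{r+1}$ are distinct. Let $Y$ be the set they form, and let $G$ be the backedge graph of $R[Y]$ for the ordering $u_1,\dots,u_{r+1}$. The backedge graph for the reverse ordering is the complement of $G$. By Property~\ref{prop:disjoint}, applied to both orderings, $G$ has no clique and no independent set of size $k+1$.

The Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES35} now gives $r+1<\binom{2k}{k}\le4^k$. Moreover $\dic(Y)\le f(k)$, so $\chi(G)\le kf(k)$ by Theorem~\ref{thm:nss}, and thus $r+1\le k\chi(G)\le k^2f(k)$. This contradicts the choice of $r$.
\end{proof}

\subsection{Substitution preserves polynomial $\dic$-boundedness}\label{sec:main}

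We now reduce the colouring of $\mc T^{subst}$ to the colouring of marked members of $\mc T$. Sorting the modules by weight is an idea from~\cite{CPST13}. Cutting the big modules in the middle comes from~\cite{AACL}, and the three partial orders in Claim~\ref{clm:three} are those used for $2$-dicolourable tournaments in~\cite{POD}.

\begin{proposition}\label{prop:reduction}
Let $\mc T$ be a class of tournaments. Set $N_1=2$, and for each $k\ge2$ let $N_k\ge3k$ and $q_k$ be positive integers such that every $(N_k,k)$-marked member of $\mc T$ has dichromatic number at most $q_k$. If $g$ is a supermultiplicative function with
\begin{equation}\label{eq:sum}
\sum_{k\ge2}\frac{k^3q_kN_{k-1}}{g(k)}\le1,
\end{equation}
then $\mc T^{subst}$ is $\dic$-bounded by $g$.
\end{proposition}

\begin{proof}
Let $T\in\mc T^{subst}$ be a tournament with $\dic(T)>g(\diomega(T))$ and as few vertices as possible. Set $w=\diomega(T)$. Then $w\ge2$, since otherwise $\dic(T)=1$. Fix an $\diomega$-ordering $\prec$ and a substitution tree of $T$. With the convention $g(0)=0$, define
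\[
\theta_k=N_k\,g\big(\lfloor w/(k+1)\rfloor\big)\qquad(k\ge1).
\]
Since $g$ is non-decreasing and supermultiplicative, we have
\begin{equation}\label{eq:theta}
\theta_{k-1}\le N_{k-1}\,g(w)/g(k)\qquad(k\ge2).
\end{equation}

The \emph{rank} of a node $M$ is the least $k\ge1$ with $\dic(M)>\theta_k$. It exists because $\theta_w=0$. Nodes of rank $1$ are called \emph{big}. The ancestors of a big node are big, and no leaf is big because $\theta_1\ge2$. The root is big: indeed $g(2)\ge2$ by~\eqref{eq:sum}, so $\theta_1\le g(w)<\dic(T)$ by~\eqref{eq:theta}. Hence the nodes that are not big but have a big parent form a partition of $V(T)$. For $2\le k\le w$, let $\mc L_k$ be the set of such nodes that have rank $k$.

\begin{claim}\label{clm:marking}
Let $k\ge1$, and let $\mc M$ be a family of pairwise disjoint nodes of rank $k$, none of which is the root. Then $T/\mc M$ has a marking that makes it $(N_k,k)$-marked.
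\end{claim}

\begin{proofclaim}
We take $\Omega=V(T)$, ordered by $\prec$. Let $M\in\mc M$. Let $M^0$ be the first vertex of $M$, and for $i\in[N_k]$ let $M^i$ be the first vertex $z$ of $M$ such that
\[
\dic(\{x\in M:x\preceq z\})\ge i\,\dic(M)/N_k .
\]
As the members of $\mc M$ are disjoint, this defines an $N_k$-marking of $T/\mc M$.

The vertices of $M$ that strictly precede $M^{i-1}$ form a set of dichromatic number at most $(i-1)\dic(M)/N_k$. Since $\dic$ is subadditive, for every $i\in[N_k]$ we get
\[
\dic(M\cap M[i])\ge\dic(M)/N_k>g\big(\lfloor w/(k+1)\rfloor\big).
\]
By the minimality of $T$, the tournament $T[M\cap M[i]]$ has clique number greater than $\lfloor w/(k+1)\rfloor$. So $M\cap M[i]$ contains a clique of $T^\prec$ with more than $w/(k+1)$ vertices.

A staircase of length $k+1$ would thus give such cliques $C_1\prec\dots\prec C_{k+1}$, with $C_j\Ra C_i$ for all $i<j$. Their union would be a clique of $T^\prec$ with more than $w$ vertices, which is impossible.
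\end{proofclaim}

\begin{claim}\label{clm:big}
The quotient on the big children of any node is transitive.
\end{claim}

\begin{proofclaim}
This quotient is $(2,1)$-marked by Claim~\ref{clm:marking}. Order its vertices $M$ by their middle marks $M^1$. If $M$ precedes $M'$, then $M[1]\prec M'[2]$, so an arc $M'M$ would give a staircase of length $2$. Hence all arcs go forward.
\end{proofclaim}

\begin{claim}\label{clm:three}
For $2\le k\le w$, we have $\dic(T/\mc L_k)\le k^3q_k$.
\end{claim}

\begin{proofclaim}
Let $B$ be a big node. The quotient on the children of $B$ that lie in $\mc L_k$ belongs to $\mc T$, and it is $(N_k,k)$-marked by Claim~\ref{clm:marking}. So it has a $q_k$-dicolouring. Choose one for each $B$, always with colours in $[q_k]$, and let $\mc M\subseteq\mc L_k$ be the set of all nodes that receive one fixed colour. It suffices to prove that $\dic(T/\mc M)\le k^3$. By Claim~\ref{clm:marking} and Lemma~\ref{lem:pod}, and since $N_k\ge3k$, it is enough to cover the arcs of $T/\mc M$ by three partial orders.

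Let $LL'$ be an arc of $T/\mc M$. The lowest common ancestor of $L$ and $L'$ is big. Let $C$ and $C'$ be its children containing $L$ and $L'$ respectively. Either $C$ is big or $C=L$, and likewise for $C'$. We give the arc $LL'$
\begin{itemize}
\item type 1 if $C$ and $C'$ are both big, or if neither is,
\item type 2 if only $C$ is big,
\item type 3 if only $C'$ is big.
\end{itemize}
Let $LL'$ and $L'L''$ be arcs of the same type. We show that $LL''$ is an arc of that type. Let $B$ be the lowest common ancestor of $L,L',L''$, and let $C,C',C''$ be the children of $B$ containing them. These are not all equal. Also $C\ne C''$, for otherwise we would have both $C\Ra C'$ and $C'\Ra C$.

If $C=C'$, then $LL''$ is an arc of the same type as $L'L''$. If $C'=C''$, then $LL''$ is an arc of the same type as $LL'$. So assume that $C,C',C''$ are distinct. The common type is then $1$, since types 2 and 3 would each require $C'$ to be both big and not big. Thus either $C,C',C''$ are all big, or they are three children of $B$ that lie in $\mc M$. They form a transitive tournament, by Claim~\ref{clm:big} in the first case and by the choice of $\mc M$ in the second. So $C\Ra C''$, and $LL''$ is an arc of type 1.
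\end{proofclaim}

By the definition of rank, every $L\in\mc L_k$ satisfies $\dic(L)\le\theta_{k-1}$. We use a separate set of colours for each rank. By~\eqref{eq:product}, Claim~\ref{clm:three}, \eqref{eq:theta} and~\eqref{eq:sum},
\[
\dic(T)\le\sum_{k=2}^{w}k^3q_k\,\theta_{k-1}\le g(w)\sum_{k=2}^{w}\frac{k^3q_kN_{k-1}}{g(k)}\le g(w),
\]
contrary to the choice of $T$.
\end{proof}

Our main result follows by combining this reduction with Lemma~\ref{lem:greedy}.

\begin{theorem}\label{thm:main}
Let $\mc T$ be a class of tournaments $\dic$-bounded by a supermultiplicative function $f$. Then $\mc T^{subst}$ is $\dic$-bounded by
\[
w^9\,f(w)\,\min\{f(w),4^{w-1}\}^2 .
\]
In particular, if $\mc T$ is $\dic$-bounded by $w^c$, then $\mc T^{subst}$ is $\dic$-bounded by $w^{3c+9}$.
\end{theorem}

\begin{proof}
Replacing $f$ by $\lfloor f\rfloor$, we may assume that $f$ takes integer values. Let $e$ be either of the two functions $f$ and $k\mapsto4^{k-1}$. We show that $\mc T^{subst}$ is $\dic$-bounded by the supermultiplicative function $g(k)=k^9f(k)e(k)^2$.

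For $k\ge2$, Lemma~\ref{lem:greedy} applies with $r=k^2e(k)$. So in Proposition~\ref{prop:reduction} we may take
\[
N_k=2k^2e(k)+1\ge3k\qquad\text{and}\qquad q_k=k^2e(k)f(k).
\]
Recalling that $N_1=2$, we have $N_{k-1}\le2k(k-1)e(k)$ for all $k\ge2$. Therefore
\[
\sum_{k\ge2}\frac{k^3q_kN_{k-1}}{g(k)}\le\sum_{k\ge2}\frac{2(k-1)}{k^3}=2\big(\zeta(2)-\zeta(3)\big)<0.89,
\]
and~\eqref{eq:sum} holds.
\end{proof}

If $\log f(w)$ grows faster than linearly, the bound of Theorem~\ref{thm:main} is $f(w)^{1+o(1)}$, so substitution has almost no effect on it.

\begin{remark}
Theorem~\ref{thm:main} also gives a bound when $f$ is not supermultiplicative. Let $f^*(w)$ be the maximum of $f(w_1)\cdots f(w_t)$ over all $t\ge0$ and all integers $w_1,\dots,w_t\ge2$ whose product is at most $w$. Then $f^*$ is supermultiplicative, and every class $\dic$-bounded by $f$ is $\dic$-bounded by $f^*$. Moreover $f^*(w)\le f(w)^{\log w}$.
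\end{remark}

\subsection{How small can the exponent be?}\label{sec:exponent}

Two of the three factors $f(w)$ in Theorem~\ref{thm:main} come from the number of colours in Lemma~\ref{lem:greedy}, and the third comes from the number of segments. We save one factor by finding a single good ordering of the whole marked tournament. The tool is Haxell's theorem on independent transversals.

\begin{theorem}[\cite{H01}]\label{thm:haxell}
Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, and let $V(G)$ be partitioned into sets of size at least $2\Delta$. Then $G$ has an independent set containing one vertex of each of these sets.
\end{theorem}

\begin{lemma}\label{lem:laminar}
Let $R$ be a $(16kq,k)$-marked tournament with $\dic(R)\le q$. Then $\diomega(R)\le2k-1$.
\end{lemma}

\begin{proof}
Set $N=16kq$ and fix a $q$-dicolouring of $R$. The arcs whose ends have the same colour form a partial order $P$, and we write $h=h_P$.

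For a vertex $v$ and an even $i$ with $2\le i\le N-2$, the \emph{window} $(v,i)$ is the interval $v[i]\cup v[i+1]$. Windows with different labels $(v,i)$ are regarded as different. The \emph{halves} of the window are $v[i]$ and $v[i+1]$, and its \emph{marks} are $v^{i-1}$, $v^i$ and $v^{i+1}$. The window is \emph{flat} if $h(v,i-1)=h(v,i+2)$, and this common value is then its \emph{level}.

There are at most $k-1$ indices $j$ with $h(v,j)<h(v,j+1)$, and each of them prevents at most two windows of $v$ from being flat. So $v$ has at least $(8kq-1)-2(k-1)\ge6kq$ flat windows.

\begin{claim}\label{clm:laminar}
One can choose a window $W_v$ of each vertex $v$ so that, for any two distinct vertices, either their chosen windows are disjoint, or one of them lies strictly between two consecutive marks of the other.
\end{claim}

\begin{proofclaim}
Let $u$ and $v$ be distinct vertices of the same colour, say with $uv\in P$. Suppose that two flat windows $(u,j)$ and $(v,i)$ intersect. Then $v^{i-1}\prec u^{j+1}$, that is, $v[i-1]\prec u[j+2]$. By Property~\ref{prop:level}, the two windows have different levels.

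Now let $z$ be a mark of a vertex $x$. For $u\ne x$, the element $z$ is not a mark of $u$, so it lies in at most one segment of $u$, and hence in at most one window of $u$. As there are $q$ colours and $k$ levels, $z$ lies in at most $kq$ flat windows of vertices other than $x$.

Define a graph on the flat windows, in which two windows of distinct vertices are adjacent when each contains one of the three marks of the other. By the previous paragraph, its maximum degree is at most $3kq$. Theorem~\ref{thm:haxell} gives pairwise non-adjacent windows $W_v$, one for each $v\in V(R)$. Of any two of them, one contains none of the three marks of the other. Being an interval, it is disjoint from the other or lies strictly between two of its consecutive marks.
\end{proofclaim}

Let $m_v$ be the middle mark of $W_v$, and order $V(R)$ by the marks $m_v$. Let $Y$ be a non-empty clique of the resulting backedge graph. By Claim~\ref{clm:laminar}, inclusion of windows defines a rooted forest on $Y$. Call $v\in Y$ \emph{free} if some half $I_v$ of $W_v$ contains no window $W_u$ with $u\in Y\setminus\{v\}$. Leaves are free, and a vertex that is not free has at least two children. A rooted forest has more leaves than vertices with at least two children, so at least $(|Y|+1)/2$ vertices of $Y$ are free.

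Let $u$ and $v$ be distinct free vertices. If $W_u$ and $W_v$ are disjoint, then so are $I_u$ and $I_v$. Otherwise we may assume that $W_u\subset W_v$. Then $W_u$ avoids $m_v$ and lies in the half of $W_v$ other than $I_v$, so again $I_u\cap I_v=\emptyset$. Since $m_v\in I_v$, these segments appear in the same order as the free vertices. Hence the free vertices form a staircase, and $(|Y|+1)/2\le k$.
\end{proof}

\begin{theorem}\label{thm:exponent}
Let $c\ge4$ and let $\mc T$ be a class of tournaments $\dic$-bounded by $w^c$. Then $\mc T^{subst}$ is $\dic$-bounded by $w^p$, where
\[
p=2c+\frac{2c}{\log c}+8 .
\]
\end{theorem}

\begin{proof}
Set $f(k)=\lfloor k^c\rfloor$. We apply Proposition~\ref{prop:reduction} with $g(k)=k^p$. To obtain~\eqref{eq:sum}, it suffices to choose $N_k$ and $q_k$ so that $k^3q_kN_{k-1}\le k^{p-2}$ for all $k\ge2$.

For $2\le k\le c$, Lemma~\ref{lem:greedy} lets us take $N_k=2\cdot4^k+1$ and $q_k=4^kf(k)$. In this range $N_{k-1}\le4^k$ and $k/\log k\le c/\log c$. Using also $\log c\ge2$, we get
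\[
k^3q_kN_{k-1}\le k^{3+c}\,16^k\le k^{3+c+4c/\log c}\le k^{3+2c+2c/\log c}\le k^{p-2}.
\]

For $k>c$, take $q_k=f(2k-1)$ and $N_k=16k(q_k+1)$. To see that this is allowed, suppose that some $(N_k,k)$-marked member of $\mc T$ has dichromatic number greater than $q_k$. Deleting vertices one at a time, we reach a subtournament $R$ with $\dic(R)=q_k+1$. Lemma~\ref{lem:laminar} gives $\diomega(R)\le2k-1$, so $\dic(R)\le q_k$, a contradiction. In this range $q_k\le(2k)^c$ and $N_{k-1}\le16k(2k)^c$. The second inequality also holds when $k-1\le c$, as then $N_{k-1}\le3\cdot4^c$. Since $16\le k^2$ and $2\le k^{1/\log c}$, we get
\[
k^3q_kN_{k-1}\le16k^4(2k)^{2c}\le k^{6+2c+2c/\log c}=k^{p-2}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:exponent} is within a factor $2+o(1)$ of the best possible exponent. Indeed, for an integer $c\ge1$, the class of tournaments with dichromatic number at most $2^c$ is $\dic$-bounded by $w^c$. There are triangle-free graphs of arbitrarily large chromatic number~\cite{M55}, and every graph is a backedge graph of a tournament. So by Theorem~\ref{thm:nss}, after deleting vertices, we find in this class a tournament with $\diomega=2$ and $\dic=2^c$. No exponent below $c$ is therefore possible.

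\section{$\dic$-bounded classes of digraphs}\label{sec:digraphs}

\subsection{Substitution does not preserve $\dic$-boundedness}\label{sec:counter}

Let $\mc D$ be the class of oriented graphs with dichromatic number at most $2$. Every member of $\mc D$ satisfies $\dic=\diomega$, so $\mc D$ is as well behaved as a $\dic$-bounded class can be. The tournaments of $\mc D$ have a polynomially $\dic$-bounded closure~\cite{POD}. Nevertheless, $\mc D$ refutes \cite[Conjecture~6.2]{AACL}. We raise the dichromatic number by the familiar device of placing a copy of the previous digraph on a directed triangle, as in the tournaments $S_n$ of~\cite{AACL}. The point is that this can be done without creating backward arcs between the copy and the rest.

\begin{theorem}\label{thm:counter}
For every $n\ge1$, there is an oriented graph $D_n\in\mc D^{subst}$ with $\diomega(D_n)\le2$ and $\dic(D_n)\ge n$. In particular, $\mc D^{subst}$ is not $\dic$-bounded.
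\end{theorem}

\begin{proof}
Let $D_1$ be a single vertex. Suppose that $D_n$ has been constructed, together with an ordering whose backedge graph $G_n$ is triangle-free. Take a triangle-free graph $H$ with $\chi(H)>n$~\cite{M55}, and an ordering $\prec$ of $V(H)$. We define an oriented graph $F$ as follows. Start from the vertex set $V(H)$. For each edge $uv$ of $H$ with $u\prec v$, add a new vertex $b_{uv}$ and the three arcs $vu$, $ub_{uv}$ and $b_{uv}v$.

The set $V(H)$ is acyclic in $F$ and the new vertices are pairwise non-adjacent, so $F\in\mc D$. Let $D_{n+1}$ be obtained from $F$ by substituting a copy $B_{uv}$ of $D_n$ for each $b_{uv}$. Then $D_{n+1}\in\mc D^{subst}$.

Extend $\prec$ to $D_{n+1}$ by inserting each $B_{uv}$, with its own ordering, somewhere between $u$ and $v$. Every arc with exactly one end in $B_{uv}$ goes forward. So the backedge graph is the disjoint union of $H$ and of copies of $G_n$, and it is triangle-free.

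Suppose that $D_{n+1}$ has an $n$-dicolouring. Since $\chi(H)>n$, the ends of some edge $uv$ of $H$ have the same colour. Since $\dic(B_{uv})\ge n$, this colour appears on some vertex $b$ of $B_{uv}$. Then $u,b,v$ form a monochromatic directed triangle, a contradiction.
\end{proof}

\subsection{Digraphs with bounded twin-width are polynomially $\dic$-bounded}\label{sec:tww}

Twin-width~\cite{tww1} can be seen as a relaxation of substitution, in which each part is a module up to a bounded number of errors. Two disjoint sets $X,Y\subseteq V(D)$ are \emph{homogeneous} if each of $X\times Y$ and $Y\times X$ is either contained in $A(D)$ or disjoint from it. An $n$-vertex digraph $D$ has \emph{twin-width at most $d$} if there are partitions $\mc P_n,\dots,\mc P_1$ of $V(D)$ with the following properties:
\begin{itemize}
\item $\mc P_n$ is the partition into singletons, and $\mc P_{i-1}$ arises from $\mc P_i$ by merging two parts;
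\item for every $i$, each part of $\mc P_i$ is homogeneous to all but at most $d$ of the other parts.
\end{itemize}

It was conjectured in~\cite[Conjecture~3.13]{AACL} that tournaments of bounded twin-width are $\dic$-bounded. This was proved by Aubian and Coulomb~\cite{AC26} and by Tang and Zhang~\cite{TZ26}. The former ask whether the bound can be made polynomial, and whether it extends to digraphs. We answer both questions through the following result.

\begin{theorem}[\cite{POD}]\label{thm:pod}
If $A(D)$ is the union of $m$ partial orders, then $\dic(D)\le\diomega(D)^m$.
\end{theorem}

Our proof colours greedily along the reversed sequence of partitions, as Bonnet, Geniet, Kim, Thomass\'e and Watrigant~\cite{tww3} do for triangle-free graphs. Here the colours are given to the merging steps instead of the vertices.

\begin{theorem}\label{thm:tww}
If a digraph $D$ has twin-width at most $d$, then $A(D)$ is the union of $2d+2$ partial orders. Consequently $\dic(D)\le\diomega(D)^{2d+2}$.
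\end{theorem}

\begin{proof}
Let $\mc P_n,\dots,\mc P_1$ be as in the definition. The parts that occur in these partitions are the nodes of a rooted binary tree, and each internal node $X$ is the disjoint union of its two children, which we name $X_0$ and $X_1$.

Let $X$ be an internal node and let $Y$ be a proper ancestor of $X$, say with $X\subseteq Y_a$. We say that $X$ \emph{depends on} $Y$ if some vertex $y\in Y_{1-a}$ is such that $\{y\}$ and $X$ are not homogeneous.

\begin{claim}
Every internal node $X$ depends on at most $d$ of its ancestors.
\end{claim}

\begin{proofclaim}
Choose $i$ with $X\in\mc P_i$. Suppose that $X$ depends on $Y$, and let $a$ and $y$ be as above. The part $Z$ of $\mc P_i$ that contains $y$ is not homogeneous to $X$. It is a node that contains $y$ and is disjoint from $X$, so $Z\subseteq Y_{1-a}$. The sets $Y_{1-a}$ arising from distinct ancestors $Y$ of $X$ are disjoint. Hence distinct ancestors give distinct parts $Z$, and there are at most $d$ of these.
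\end{proofclaim}

Working from the root downwards, we can thus colour the internal nodes with $d+1$ colours so that no node has the colour of an ancestor on which it depends. For a colour $\gamma$ and $a\in\{0,1\}$, let $P_{\gamma,a}$ be the set of arcs that go from $X_a$ to $X_{1-a}$ for some node $X$ of colour $\gamma$. These $2d+2$ sets cover $A(D)$, and it remains to show that each is a partial order.

Let $uv,vx\in P_{\gamma,a}$. There are nodes $X$ and $Y$ of colour $\gamma$ with
\[
u\in X_a,\qquad v\in X_{1-a}\cap Y_a,\qquad x\in Y_{1-a}.
\]
Both nodes contain $v$, and they are distinct because $X_{1-a}$ meets $Y_a$. So one is a proper ancestor of the other, and neither depends on the other.
\begin{itemize}
\item If $Y\subsetneq X$, then $Y\subseteq X_{1-a}$, and $\{u\}$ is homogeneous to $Y$. As $uv$ is an arc, so is $ux$, and it goes from $X_a$ to $X_{1-a}$.
\item If $X\subsetneq Y$, then $X\subseteq Y_a$, and $\{x\}$ is homogeneous to $X$. As $vx$ is an arc, so is $ux$, and it goes from $Y_a$ to $Y_{1-a}$.
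\end{itemize}
In both cases $ux\in P_{\gamma,a}$. The bound on $\dic(D)$ follows from Theorem~\ref{thm:pod}.
\end{proof}

\begin{remark}
Apply the proof to an undirected graph $G$ of twin-width at most $d$, with each edge replaced by two opposite arcs. Every edge has an orientation in one of the $d+1$ partial orders $P_{\gamma,0}$. So $G$ is the union of $d+1$ comparability graphs. These are perfect, and hence $\chi(G)\le\omega(G)^{d+1}$. This is the theorem of Bourneuf and Thomass\'e~\cite{BT25} that graphs of bounded twin-width are polynomially $\chi$-bounded, with an exponent that is linear in $d$.
\end{remark}

\section{Conclusion and future directions}\label{sec:conclusion}

We have not determined the best exponent in the substitution theorem: it lies between $c$ and $(2+o(1))c$. The factor $2$ arises because Lemma~\ref{lem:laminar} needs about as many segments as there are colours.

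\begin{question}
If a class of tournaments is $\dic$-bounded by $w^c$, is its closure under substitution $\dic$-bounded by $w^{(1+o(1))c}$, or even by $w^{c+O(1)}$?
\end{question}

The construction of Theorem~\ref{thm:counter} relies on acyclic digraphs that have a triangle-free backedge graph of large chromatic number. Theorem~\ref{thm:nss} rules these out among tournaments, and it is natural to exclude them by hypothesis in general. A positive answer to the next question would unify the polynomial case of Theorem~\ref{thm:main} with its undirected counterpart from~\cite{CPST13}.

\begin{question}
Let $\mc C$ be a class of digraphs such that the class of all backedge graphs of members of $\mc C$ is polynomially $\chi$-bounded. Is $\mc C^{subst}$ polynomially $\dic$-bounded?
\end{question}

\end{document}
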